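\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Tr{{\rm Tr}\,}
\def\Cov{{\rm Cov}}
\def\card{{\rm card}\,}
\def\ep{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Optimal Bounds in the Local Limit Theorem]{Optimal Berry-Esseen bounds \\
in the local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The error in the multidimensional local limit theorem is shown to admit
a bound which is linear both in the Lyapunov coefficient and in the maximum
of the densities of the summands. The bound is optimal up to an absolute
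factor, including its dependence on the dimension.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $X_1,\dots,X_n$ be independent random vectors in $\R^d$ with mean zero,
and suppose that
$$
Z_n = \frac{X_1 + \dots + X_n}{\sqrt{n}}
$$
has covariance matrix $I_d$. No condition is imposed on the covariance
matrices of the individual summands. We compare the density $p_n$ of $Z_n$ with
the standard normal density $\varphi(x) = (2\pi)^{-d/2} e^{-|x|^2/2}$ by means of
$$
\Delta_n = {\rm ess\,sup}_x\, |p_n(x) - \varphi(x)|.
$$
For a random vector $X$ with density $p$, write $M(X) = {\rm ess\,sup}_x\, p(x)$,
and put
$$
M = \max_k M(X_k), \qquad
\beta_s = \sup_{|\theta| = 1}\, \frac{1}{n} \sum_{k=1}^n \E\,|\ip{\theta}{X_k}|^s
\quad (s = 3,4).
$$
We say that the third moments vanish if $\E \ip{\theta}{X_k}^3 = 0$ for all
$\theta$ and $k$. Throughout, $C$ and $c$ are positive absolute constants,
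which may change from place to place.

In the i.i.d.\ case, Gnedenko's theorem \cite{G} states that $\Delta_n \to 0$
if and only if some $p_n$ is bounded. Explicit estimates in terms of moments and
density bounds go back to Statulevi\v{c}ius \cite{St}, Shakhaidarova
(see \cite{P}, Chapter VII) and Shervashidze \cite{Sh}. The strongest ones that we
know of are due to Bobkov and G\"otze \cite{B-G1} (see also \cite{B-G2}, Lemma 6.1).
Assuming that $\Cov(X_k) = \sigma_k^2 I_d$ and writing $\sigma = \max_k \sigma_k$,
they proved that
\begin{equation}\label{BG}
\Delta_n \leq (C\sigma)^d\, M^2\,\frac{\beta_3}{\sqrt{n}}, \qquad
\Delta_n \leq (C\sigma)^{2d}\, M^3\,\frac{\beta_4}{n},
\end{equation}
where the second inequality requires that the third moments vanish.

We remove from these bounds one power of $M$, the parameter $\sigma$ and the
isotropy hypothesis, and we find the true order of the dimensional factors.

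\begin{theorem}\label{T1}
If the summands have bounded densities, then
\begin{equation}\label{main3}
\Delta_n \leq C d\, e^{d/2}\, M\,\frac{\beta_3}{\sqrt{n}}.
\end{equation}
If in addition the third moments vanish, then
\begin{equation}\label{main4}
\Delta_n \leq C d\, (2\pi e^2)^{d/2}\, M^2\,\frac{\beta_4}{n}.
\end{equation}
In no dimension can the powers of $M$ be lowered, and the factors
$d\,e^{d/2}$ and $d\,(2\pi e^2)^{d/2}$ are best possible up to absolute
constants. This is so already for symmetric i.i.d.\ summands.
\end{theorem}

Behind Theorem \ref{T1} there is a statement in which the dimension does not
appear, and which needs only two moments. Let
$$
M_* = \frac{\Gamma(1 + d/2)}{(\pi (d+2))^{d/2}}
$$
be the value of the uniform density on the Euclidean ball of radius $\sqrt{d+2}$.
This is the least value of $M(X)$ when $\Cov(X) = I_d$.
With $\xi_k = X_k/\sqrt{n}$, define
$$
\mu = \frac{M}{M_*}, \qquad
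\ell = \sum_{k=1}^n \E \min\{|\xi_k|^2,|\xi_k|^3\}, \qquad
L_s = \sum_{k=1}^n \E\,|\xi_k|^s.
$$
One always has $\mu \geq 1$, and $\ell \leq L_s$ for $2 \leq s \leq 3$.

\begin{theorem}\label{T2}
If the summands have bounded densities, then
\begin{equation}\label{free3}
\Delta_n \leq C \varphi(0)\, \Big(\ell + \mu \ell\, e^{-c/(\mu \ell)^2}\Big).
\end{equation}
If in addition the third moments vanish, then
\begin{equation}\label{free4}
\Delta_n \leq C \varphi(0)\, \Big(L_4 + \mu \sqrt{L_4}\, e^{-c/(\mu^2 L_4)}\Big).
\end{equation}
\end{theorem}

In particular, $\Delta_n \leq C\varphi(0)\,\mu L_3$. This may be compared with the
dimension-free Berry-Esseen bound $CL_3$ for convex sets in the recent preprint
of Ling \cite{L}, which is not used here. Apart from the values of $C$ and $c$,
both terms in \eqref{free3} and in \eqref{free4} are attained.

\begin{theorem}\label{T3}
Let $d \geq 1$, $\mu \geq 2$, $0 < \ep \leq 1$ and $s \in \{3,4\}$ be given.
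For all sufficiently large $n$, there are symmetric i.i.d.\ summands with
$M \leq \mu M_*$ and $L_s \leq \ep^{s-2}$ such that
$$
\Delta_n \geq c\,\varphi(0)\, \Big(\ep^{s-2} + \mu \ep\, e^{-64/(\mu \ep)^2}\Big).
$$
\end{theorem}

The method also covers unbounded densities. For $r>1$, the quantity
$$
M_r(X) = \Big(\int_{\R^d} p(x)^r\,dx\Big)^{1/(r-1)}
$$
is the exponential of minus the R\'enyi entropy of order $r$. It is
non-decreasing in $r$ and does not exceed $M(X)$.

\begin{corollary}\label{C4}
If $1 < r \leq 1 + d^{-2}$ and $n \geq \frac{r}{r-1}$, then
$$
\Delta_n \leq C e^{d/2}\, \max_k M_r(X_k)\,
\bigg(\ell + \sqrt{\frac{r}{(r-1)\,n}}\ \bigg).
$$
\end{corollary}

The proof of \eqref{BG} bounds the characteristic function pointwise outside
a neighborhood of the origin. We count its peaks instead. A single peak away from
the origin generates a long progression of lower peaks, and the
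density bound limits how many of these there can be. The use of sumsets of level sets
of a characteristic function is an idea of Hal\'asz \cite{H}. Poissonization
is a classical device in the study of concentration functions, and the
combination of H\"older's inequality with integrals of powers of characteristic
functions comes from Ball \cite{Ba1} and is also used in \cite{B-G1}. The
additional step here is a change of variables by the gradient of the Poissonized
exponent, which avoids any loss in the dimension.

In Section 2 we collect bounds for integrals of powers of characteristic functions.
The Poissonized exponent is studied in Section 3, and the counting argument
is given in Section 4. These lead in Section 5 to a sharp estimate for the
$L^1$-norm of the characteristic function of $Z_n$, which Section 6 converts into normal
approximation. Section 7 contains a more general form of Theorem \ref{T2},
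where the individual density bounds enter on average. The upper bounds stated
above are deduced in Section 8, and their optimality is proved in Section 9.

\section{{\bf Maximum of Density and Powers of Characteristic Functions}}

\noindent
It is well known that $M(X)^2 \det \Cov(X) \geq M_*^2$ (see \cite{Ba2} and
\cite{B-G1}, Section 2). At least one of the matrices $\Cov(X_k)$ has trace
at most $d$, and thus determinant at most 1. Hence $\mu \geq 1$.
By Stirling's formula,
\begin{equation}\label{stirling}
c\sqrt{d}\,(2\pi e)^{-d/2} \leq M_* \leq C\sqrt{d}\,(2\pi e)^{-d/2}.
\end{equation}

We need the sharp min-entropy power inequality: for independent random vectors
in $\R^d$,
$$
M(Y_1 + \dots + Y_j)^{-2/d} \geq c_d \sum_{i=1}^j M(Y_i)^{-2/d},
$$
where $c_1 = \frac12$ and $c_d = \Gamma(1+d/2)^{2/d}/(1+d/2)$ for $d \geq 2$.
For $d=1$ it is due to Bobkov and Chistyakov \cite{B-C}, building on
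\cite{R} and \cite{Ba1}. For $d \geq 2$ it is due to Madiman, Melbourne and Xu
\cite{M-M-X}, building on Brzezinski \cite{Br}; see also \cite{B-R-T}, Section 3.
Note that $c_d^{-d/2} = \varphi(0)/M_*$ for $d \geq 2$, while
$c_1^{-1/2} = \sqrt{\pi/3}\ \varphi(0)/M_*$. So in every dimension
\begin{equation}\label{epi}
M(Y_1 + \dots + Y_j) \leq \sqrt{\frac{\pi}{3}}\ (2\pi j)^{-d/2}\,
\frac{\max_i M(Y_i)}{M_*}.
\end{equation}

The smoothness of a random vector $X$ with characteristic function $v$ will be
measured by
$$
J_q(X) = \sup_{\alpha \geq q}\, \Big(\frac{\alpha}{2\pi}\Big)^{d/2}
\int_{\R^d} |v(t)|^\alpha\,dt.
$$
This functional equals 1 for the standard normal law, and
$J_q(aX) = a^{-d} J_q(X)$ for $a>0$.

\begin{proposition}\label{PJ}
If $q \geq 4d^2$, then $J_q(X) \leq 2M(X)/M_*$.
If $q \geq 2$ and $r = \frac{q}{q-1}$, then $J_q(X) \leq (2\pi e)^{d/2} M_r(X)$.
\end{proposition}

\begin{proof}
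Let $\alpha \geq 4d^2$ and $j = [\alpha/2] \geq 2d^2$. By Plancherel's theorem,
$(2\pi)^{-d} \int |v|^{2j}$ is the value at zero of the continuous density of
a sum of $j$ copies of $X$ and $j$ copies of $-X$, all independent.
Thus \eqref{epi} gives
$$
\Big(\frac{\alpha}{2\pi}\Big)^{d/2} \int |v|^\alpha \leq
\sqrt{\frac{\pi}{3}}\, \Big(\frac{\alpha}{2j}\Big)^{d/2}\, \frac{M(X)}{M_*},
$$
and $(\alpha/2j)^{d/2} \leq (1 + 1/j)^{d/2} \leq e^{1/4}$.

For the second claim, let $\alpha \geq q$ and $a = \frac{\alpha}{\alpha - 1} \leq r$.
The Hausdorff-Young inequality with the best constant \cite{Be} states that
$(2\pi)^{-d} \int |v|^\alpha \leq (a^{\alpha - 1}/\alpha)^{d/2} M_a(X)$.
Here $a^{\alpha-1} \leq e$ and $M_a(X) \leq M_r(X)$.
\end{proof}

From now on, $v_k$ is the characteristic function of $\xi_k$, and
$f = v_1 \cdots v_n$ is that of $Z_n$. In Sections 3--7, boundedness of the densities
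is replaced with the following hypothesis, which involves three numbers
$q \geq d^2$, $N \geq q$ and $K>0$.

\medskip
\noindent
{\bf Condition (A).} {\sl There are weights $0 \leq w_k \leq 1/N$ with
$w_1 + \dots + w_n = 1$ such that $J_q(\xi_k) \leq K w_k^{-d/2}$ whenever $w_k>0$.}

\medskip
The main example is $w_k = 1/n$, $N = n$ and $K = \max_k J_q(X_k)$.

\begin{proposition}\label{PH}
Assume {\rm (A)}. If $a_k \geq 0$ and $V = \sum_k a_k w_k \geq q/N$, then
\begin{equation}\label{holder}
\int_{\R^d} \prod_{k=1}^n |v_k(t)|^{a_k}\,dt \leq K \Big(\frac{2\pi}{V}\Big)^{d/2}.
\end{equation}
Moreover, $K \geq 1$.
\end{proposition}

\begin{proof}
The factors with $a_k w_k = 0$ are at most 1 and may be dropped. For the others, put
$\alpha_k = V/w_k \geq q$, so that $\sum a_k/\alpha_k = 1$ and
$\int |v_k|^{\alpha_k} \leq K (2\pi/V)^{d/2}$. H\"older's inequality
yields \eqref{holder}. If all $a_k$ equal $a \geq 1$, it reads
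$\int |f(t/\sqrt{a})|^a\,dt \leq K (2\pi)^{d/2}$. The integrand tends to
$e^{-|t|^2/2}$ as $a \to \infty$, so $K \geq 1$ by Fatou's lemma.
\end{proof}

\section{{\bf The Poissonized Exponent}}

\noindent
Let $\xi_k'$ be an independent copy of $\xi_k$, and let $\nu$ be one half of the sum of
the distributions of $\xi_k - \xi_k'$. This is a finite measure with
$\int \ip{t}{x}^2\,d\nu(x) = |t|^2$. Put
$$
\psi(t) = \frac12 \sum_{k=1}^n \big(1 - |v_k(t)|^2\big) =
\int \big(1 - \cos\ip{t}{x}\big)\,d\nu(x).
$$
Then $|f| \leq e^{-\psi}$. The function $e^{-\psi}$ is not integrable, since
$\psi$ is bounded. Nevertheless, it inherits the bound \eqref{holder} on a large set.

\begin{proposition}\label{PP}
Assume {\rm (A)}. If $\tau N \geq 32\,q$, then
$$
\int_{\{\psi \leq N/32\}} e^{-\tau \psi(t)}\,dt \leq 4K \Big(\frac{2\pi}{\tau}\Big)^{d/2}.
$$
\end{proposition}

\begin{proof}
Let $\eta_k$ be independent Poisson variables with mean $\tau/2$, so that
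$e^{-\tau\psi} = \E \prod_k |v_k|^{2\eta_k}$. Put $V = 2\sum_k \eta_k w_k$ and
$Y = 1 - V/\tau$. Since $e^{-z} \leq 1 - z + z^2/2$ for $z \geq 0$ and
$\sum w_k^2 \leq 1/N$,
$$
\E\,e^{sY} = \exp\Big\{s + \frac{\tau}{2} \sum_k \big(e^{-2sw_k/\tau} - 1\big)\Big\}
\leq e^{s^2/(\tau N)}, \quad s \geq 0.
$$
The choice $s = \tau N/4$ gives $\P\{Y > \frac12\} \leq e^{-\tau N/16}$. If
$\psi(t) \leq N/32$, this is at most $e^{-1} e^{-\tau\psi(t)}$, and therefore
$$
(1 - e^{-1})\,e^{-\tau\psi(t)} \leq
\E\, 1_{\{Y \leq 1/2\}} \prod_k |v_k(t)|^{2\eta_k}.
$$
On the event $Y \leq \frac12$ we have $V \geq \tau/2 \geq q/N$ and
$(1-Y)^{-d/2} \leq 1 + e^{dY}$. By \eqref{holder}, the integral of the right-hand
side over $\R^d$ is at most $K(2\pi/\tau)^{d/2}\,(1 + \E\,e^{dY})$. Finally,
$\E\,e^{dY} \leq e^{1/32}$, because $q \geq d^2$.
\end{proof}

We turn to the local structure of $\psi$. It is of class $C^2$, with gradient
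$$
u(t) = \int x \sin\ip{t}{x}\,d\nu(x)
$$
and Hessian $I_d - A(t)$, where
$$
A(t) = \int x x^T \big(1 - \cos\ip{t}{x}\big)\,d\nu(x), \qquad 0 \leq A(t) \leq 2I_d.
$$
Hence the map $u$ is 1-Lipschitz, the function $W(t) = \frac12\,|t|^2 - \psi(t)$ is
even, non-negative and convex, and
\begin{equation}\label{semi}
\psi(t+y) \leq \psi(t) + \ip{u(t)}{y} + \frac12\,|y|^2.
\end{equation}

Write $e_t(x) = e^{i\ip{t}{x}}$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. The function
$\rho = \sqrt{2\psi}$ satisfies $\rho(t - t') = \|e_t - e_{t'}\|$. So it is even and
subadditive, and $\rho(t) \leq |t|$. The central role will be played by the defect
$$
D(t) = 2\psi(t) - |u(t)|^2,
$$
which would vanish identically if $\psi(t)$ were equal to $\frac12\,|t|^2$.
Expanding the square, we find that
\begin{equation}\label{defect}
D(t) = \big\|e_t - 1 - i\ip{u(t)}{\cdot}\big\|^2 \geq
\int \big(1 - \cos\ip{t}{x}\big)^2\,d\nu(x).
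\end{equation}

The moments of the summands enter through the non-decreasing function
$$
\lambda(s) = \int |x|^2 \min\{1,s^2|x|^2\}\,d\nu(x), \quad s > 0.
$$
Clearly, $\lambda(as) \leq a^2 \lambda(s)$ for $a \geq 1$.

\begin{lemma}
For all $t \in \R^d$ and $s>0$,
\begin{equation}\label{trace}
\Tr A(t) \leq \frac{D(t)}{4s^2} + 2\lambda(s).
\end{equation}
\end{lemma}

\begin{proof}
Put $z = 1 - \cos\ip{t}{x}$. Use $|x|^2 z \leq 2|x|^2$ when $s|x| \geq 1$, and
$|x|^2 z \leq z^2/(4s^2) + s^2|x|^4$ otherwise. Then integrate over $\nu$ and
apply \eqref{defect}.
\end{proof}

\section{{\bf Counting Points with a Given Gradient}}

\noindent
In this section and the next, we assume (A) and fix a number $m$ such that
\begin{equation}\label{B}
m \geq 1, \qquad \lambda(m) \leq 2^{-7}, \qquad N \geq 2^{10} q m^2.
\end{equation}
Taking $s = 2m$ in \eqref{trace}, we see that
\begin{equation}\label{small}
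D(t) \leq m^2 \ \Longrightarrow \ \Tr A(t) \leq \frac18.
\end{equation}
Consider the sets
$$
E(y,s) = \{t \in \R^d:\ u(t) = y,\ D(t) \leq s^2\}, \quad y \in \R^d, \ 0 < s \leq m.
$$
For instance, $E(0,s)$ consists of the peaks of $e^{-\psi}$ of height at least $e^{-s^2/2}$.

\begin{proposition}\label{PC}
Let $\delta = 8e^{18} K/m$. For all $y \in \R^d$ and $0 < s \leq m$,
$$
\card E(y,s) \leq \max\{1, \delta s\}.
$$
\end{proposition}

The proof rests on two lemmas.

\begin{lemma}\label{Lsep}
If $t,t' \in E(y,s)$ are distinct, then $\rho(t'-t) \leq 2s$ and $|t' - t| > 8m$.
\end{lemma}

\begin{proof}
By \eqref{defect}, both $e_t$ and $e_{t'}$ lie within distance $s$ of
$1 + i\ip{y}{\cdot}$ in $L^2(\nu)$. This gives the first claim.

Put $h = t' - t$ and suppose that $|h| \leq 8m$. We use the inequalities
$$
1 - \cos(a+b) \leq 2(1 - \cos a) + 2(1 - \cos b), \qquad
1 - \cos b \leq 2\min\{1,b^2/4\}.
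$$
Together with \eqref{B} and \eqref{small}, they show that, for $0 \leq z \leq 1$,
$$
\Tr A(t + zh) \leq 2\,\Tr A(t) + 4\lambda(4m) \leq \frac14 + 64\,\lambda(m) \leq \frac34.
$$
Thus the Hessian of $\psi$ is at least $\frac14 I_d$ on the segment $[t,t']$, and
$\ip{u(t') - u(t)}{h} \geq \frac14\,|h|^2 > 0$. This contradicts $u(t') = u(t)$.
\end{proof}

\begin{lemma}\label{Lpack}
Let $S \subset \R^d$ be a finite set containing the origin. If $|a - a'| > 8m$
and $\rho(a - a') \leq 6m$ for all distinct $a,a' \in S$, then $\card S \leq 8e^{18}K$.
\end{lemma}

\begin{proof}
Introduce the symmetric convex set
$$
B = \{b \in \R^d:\ |b| \leq 2m\sqrt{d},\ W(2b) \leq 14\,m^2\}.
$$
For $b,b' \in B$, convexity gives $W(b - b') \leq 14\,m^2$. For distinct
$a,a' \in S$, we have $W(a - a') > 32\,m^2 - 18\,m^2 = 14\,m^2$. Hence the translates
$a + B$, $a \in S$, are disjoint.

Let $G$ be a standard normal vector in $\R^d$. Since
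$e^{-z} - 1 + z \leq \min\{z,z^2/2\}$ for $z \geq 0$,
$$
\E\,W(2mG) = \int \big(e^{-2m^2|x|^2} - 1 + 2m^2|x|^2\big)\,d\nu(x) \leq 2m^2 \lambda(m).
$$
By Markov's inequality, $\P\{mG \notin B\} \leq \frac14 + \frac17\,\lambda(m) \leq \frac12$.
Since $0 \in S$, every $a \in S$ satisfies $\psi(a) \leq 18\,m^2$. So, by \eqref{semi} and
the symmetry of $B$,
\begin{align*}
\int_{a+B} e^{-\psi(t)/m^2}\,dt
 & \geq e^{-18} \int_B \cosh\Big(\frac{\ip{u(a)}{b}}{m^2}\Big)\, e^{-|b|^2/(2m^2)}\,db \\
 & \geq \frac12\,e^{-18}\,(2\pi m^2)^{d/2}.
\end{align*}
On $a+B$ we have $\rho \leq 6m + 2m\sqrt{d} \leq 8m\sqrt{d}$, and thus
$\psi \leq 32\,dm^2 \leq N/32$. By Proposition \ref{PP} with $\tau = m^{-2}$, the sum of these
integrals over $a \in S$ is at most $4K(2\pi m^2)^{d/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PC}]
Let $E_0$ be a finite subset of $E(y,s)$ with at least two points. Choose
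$t_1,t_2 \in E_0$ for which $|t_1 - t_2|$ equals the diameter of $E_0$, and put
$$
h = 2(t_1 - t_2), \qquad S = \bigcup_{j=0}^{[m/s]} (E_0 - t_1 + jh).
$$
Points of different translates are at distance at least
$|h| - |t_1 - t_2| = |t_1 - t_2|$ from each other. In view of Lemma \ref{Lsep},
the translates are therefore disjoint, and all distances in $S$ exceed $8m$.
The same lemma and the subadditivity of $\rho$ give $\rho(h) \leq 4s$ and
$$
\rho(a - a') \leq 2s + 4s\,[m/s] \leq 6m, \quad a,a' \in S.
$$
As $0 \in S$, Lemma \ref{Lpack} yields
$\frac{m}{s}\,\card E_0 \leq \card S \leq 8e^{18}K$.
\end{proof}

\section{{\bf The Integral of the Characteristic Function}}

\noindent
According to \eqref{holder}, the $L^1$-norm of $f$ is at most $K$ times that of the normal
characteristic function. We now gain a factor $1/m$ in the excess over the normal value.

\begin{proposition}\label{PI}
Under {\rm (A)} and \eqref{B},
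$$
\frac{1}{(2\pi)^{d/2}} \int_{\R^d} |f(t)|\,dt \leq
1 + C\lambda(1) + C\,\frac{K}{m}\,e^{-cm^2/K^2}.
$$
\end{proposition}

\begin{proof}
The space is covered by the three sets
$$
\Omega_1 = \{D \leq m^2\}, \quad \Omega_2 = \{D > m^2,\ \psi \leq N/64\}, \quad
\Omega_3 = \{\psi > N/64\}.
$$
We shall use the bound $\det(I_d - Q) \geq e^{-2\,\Tr Q}$, valid for symmetric matrices
$0 \leq Q \leq \frac12 I_d$.

\medskip
{\it The set $\Omega_1$.} By \eqref{small}, and by \eqref{trace} with $s=2$, on this set
$$
\det u'(t) = \det(I_d - A(t)) \geq e^{-D(t)/8 - 16\lambda(1)}.
$$
Since $\psi = \frac12\,|u|^2 + \frac12\,D$, the area formula (\cite{E-G}, Section 3.3)
for the Lipschitz map $u$ gives
\begin{align*}
\int_{\Omega_1} e^{-\psi}\,dt
 & \leq e^{16\lambda(1)} \int_{\Omega_1} e^{-|u(t)|^2/2 - 3D(t)/8}\, \det u'(t)\,dt \\
 & = e^{16\lambda(1)} \int_{\R^d} e^{-|y|^2/2} \sum_{t \in E(y,m)} e^{-3D(t)/8}\,dy.
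\end{align*}
List the points of the finite set $E(y,m)$ so that $D(t_1) \leq D(t_2) \leq \dots$
If $j \geq 2$, Proposition \ref{PC} shows that $j \leq \delta s$ for every $s \in (0,m]$ with
$s^2 \geq D(t_j)$. Hence $D(t_j) \geq j^2/\delta^2$, and the sum under the integral
is at most
$$
1 + \int_1^\infty e^{-3z^2/(8\delta^2)}\,dz \leq 1 + 2\delta\,e^{-3/(8\delta^2)}.
$$
As a result,
\begin{equation}\label{O1}
\int_{\Omega_1} |f|\,dt \leq
(2\pi)^{d/2}\, e^{16\lambda(1)}\, \big(1 + 2\delta\,e^{-3/(8\delta^2)}\big).
\end{equation}

\medskip
{\it The set $\Omega_2$.} The map $T(t) = t + \frac13\,u(t)$ is injective, because $u$ is
1-Lipschitz. Its derivative is $\frac43\,(I_d - \frac14 A(t))$, so \eqref{trace} with $s=1$
gives
$$
\det T'(t) \geq (4/3)^d\, e^{-\frac12 \Tr A(t)} \geq (4/3)^d\, e^{-D(t)/8 - \lambda(1)}.
$$
By \eqref{semi},
$$
\psi(T(t)) \leq \psi(t) + \frac{7}{18}\,|u(t)|^2 = \frac{16}{9}\,\psi(t) - \frac{7}{18}\,D(t).
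$$
In particular, $T$ maps $\Omega_2$ into $\{\psi \leq N/32\}$. Applying Proposition \ref{PP}
with $\tau = 9/16$ and changing variables, we get
\begin{align*}
4K (2\pi)^{d/2}\,(4/3)^d
 & \geq \int_{\Omega_2} e^{-\frac{9}{16}\psi(T(t))}\, \det T'(t)\,dt \\
 & \geq (4/3)^d\, e^{-\lambda(1)} \int_{\Omega_2} e^{-\psi(t) + 3D(t)/32}\,dt.
\end{align*}
Since $\lambda(1) \leq 2^{-7}$ and $D > m^2$ on $\Omega_2$, it follows that
\begin{equation}\label{O2}
\int_{\Omega_2} |f|\,dt \leq 5K (2\pi)^{d/2}\, e^{-3m^2/32}.
\end{equation}

\medskip
{\it The set $\Omega_3$.} Here $|f| \leq e^{-N/128}\,|f|^{1/2}$, and
$N/128 \geq 8qm^2 \geq d + m^2$. By \eqref{holder} with $a_k = \frac12$,
\begin{equation}\label{O3}
\int_{\Omega_3} |f|\,dt \leq K (4\pi)^{d/2}\, e^{-N/128} \leq K (2\pi)^{d/2}\, e^{-m^2}.
\end{equation}

To finish, add \eqref{O1}--\eqref{O3} and note that $e^{16\lambda(1)} \leq 1 + C\lambda(1)$,
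while $K \geq 1$ implies $e^{-3m^2/32} \leq \frac{C}{m}\,e^{-m^2/(16K^2)}$.
\end{proof}

\section{{\bf Comparison with the Normal Characteristic Function}}

\noindent
Put $g(t) = e^{-|t|^2/2}$. As in Scheff\'e's lemma, a one-sided bound for $\int |f|$
is enough to control the $L^1$-distance between $f$ and $g$.

\begin{proposition}\label{PS}
If $f$ is integrable, then
$$
\frac{1}{(2\pi)^{d/2}} \int_{\R^d} |f - g|\,dt \leq
\frac{1}{(2\pi)^{d/2}} \int_{\R^d} |f|\,dt - 1 + C\ell.
$$
If the third moments vanish, $\ell$ may be replaced with $L_4$.
\end{proposition}

We first record that, for any random variable $\zeta \geq 0$,
\begin{equation}\label{mom}
R = \E \min\{\zeta^2,\zeta^3\} \leq 1 \ \Longrightarrow \
\E\,\zeta^2 \leq R^{2/3} + R \leq 2R^{2/3}.
\end{equation}
This is seen by splitting the expectation at $\zeta = 1$ and applying Jensen's inequality
to the part where $\zeta \leq 1$.

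\begin{proof}
Let $y_k = \ip{t}{\xi_k}$ and $b_k^2 = \E\,y_k^2$, so that $\sum b_k^2 = |t|^2$. Put
$R_k = \E \min\{y_k^2,|y_k|^3\}$ for the first claim and $R_k = \E\,y_k^4$ for the second,
and let $R(t) = \sum R_k$. In both cases, Taylor's formula gives
$|v_k(t) - 1 + \frac12\,b_k^2| \leq R_k$.

Suppose that $R(t) \leq 1$. Then $b_k^4 \leq 4R_k \leq 4$, by \eqref{mom} or by Jensen's
inequality, respectively. Hence
$$
\big|v_k(t)\,e^{b_k^2/2} - 1\big| \leq e\,\Big(R_k + \frac{b_k^4}{8}\Big) \leq 5R_k,
$$
and so $|f(t)/g(t) - 1| \leq e^{5R(t)} - 1 \leq e^5 R(t)$. Consequently,
$\min\{|f-g|,g\} \leq e^5 Rg$ on the whole of $\R^d$.

The triangle inequality shows that
$$
|f - g| \leq |f| - g + 2\min\{|f-g|,g\}.
$$
It remains to integrate this. We have $\int Rg = (2\pi)^{d/2}\,\E R(G)$, where $G$ is a
standard normal vector independent of the $\xi_k$. Given $\xi_k$, the variable
$\ip{G}{\xi_k}$ is normal with variance $|\xi_k|^2$. Therefore $\E R(G) \leq 3\ell$
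in the first case and $\E R(G) = 3L_4$ in the second.
\end{proof}

\section{{\bf Refinement of Theorem \ref{T2}}}

\noindent
The preceding estimates combine into the following statement, which contains the upper
bounds of the Introduction.

\begin{theorem}\label{TG}
Under Condition {\rm (A)}, the density $p_n$ exists, and
\begin{equation}\label{gen}
\Delta_n \leq C\varphi(0)\,\Big(\ell + K\ep\,e^{-c/(K\ep)^2}\Big), \qquad
\ep = \ell + \sqrt{q/N}.
\end{equation}
If the third moments vanish, then also
\begin{equation}\label{gen4}
\Delta_n \leq C\varphi(0)\,\Big(L_4 + K\ep\,e^{-c/(K\ep)^2}\Big), \qquad
\ep = \sqrt{L_4} + \sqrt{q/N}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{holder} with $a_k = 1$, the function $f$ is integrable, and $Z_n$ has a density
bounded by $K\varphi(0)$. As $K \geq 1$, we get $\Delta_n \leq K\varphi(0)$. This proves both
claims when $\ep > 2^{-11}$. So assume that $m = 2^{-11}/\ep \geq 1$.

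The function $\chi(z) = z^2\min\{1,s^2z^2\}$ is increasing for $z \geq 0$ and satisfies
$\chi(2z) \leq 16\,\chi(z)$. Hence
$\chi(|\xi_k - \xi_k'|) \leq 16\,(\chi(|\xi_k|) + \chi(|\xi_k'|))$, and
$$
\lambda(s) \leq 16 \sum_{k=1}^n \E\,|\xi_k|^2 \min\{1,s^2|\xi_k|^2\}
\leq 16 \min\{s\ell,\ s^2L_4\}, \quad s \geq 1.
$$
With either choice of $\ep$, this gives $\lambda(m) \leq 2^{-7}$. Also,
$N \geq q/\ep^2 = 2^{22} qm^2$. Thus \eqref{B} is fulfilled. By Fourier inversion,
$$
\Delta_n \leq \frac{\varphi(0)}{(2\pi)^{d/2}} \int_{\R^d} |f - g|\,dt.
$$
Now apply Propositions \ref{PS} and \ref{PI}, with $\lambda(1) \leq 16\min\{\ell,L_4\}$ and
$K/m = 2^{11}K\ep$.
\end{proof}

Theorem \ref{TG} allows us to replace $M$ with a mean of harmonic type. Take any numbers
$B_k \in [M(X_k),\infty]$, not all infinite, and put
$$
\overline M = \Big(\frac1n \sum_{k=1}^n B_k^{-2/d}\Big)^{-d/2}, \qquad
w_k = \frac1n\,\Big(\frac{\overline M}{B_k}\Big)^{2/d}, \qquad N = \frac{1}{\max_k w_k}.
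$$
If $N \geq 4d^2$, then by Proposition \ref{PJ}, Condition (A) holds with $q = 4d^2$ and
$K = 2\overline M/M_*$. In particular, some of the summands may have no density at all.

In this form of the bound, a term depending on $N$ is unavoidable. Indeed, let $d=1$ and let
$h>0$ be small. Take $[h^{-6}]$ summands $\xi_k$ with equiprobable values $\pm h^3$, and one
more which is uniform on the set of points of $[-h,h]$ within distance $h^3/4$ of $h^3\Z$.
The variance of the sum is $1 + O(h^2)$. After normalization, with $B_k = M(X_k)$, we have
$\overline M \ell = O(h^2)$. But $p_n$ vanishes on intervals close to the origin, so
$\Delta_n \geq c$.

Theorem \ref{TG} also contains the sufficiency part of Gnedenko's theorem. In the i.i.d.\ case,
$\ell \to 0$ by dominated convergence. If $X_1 + \dots + X_j$ has a bounded density, then
$J_{jq}(X_1) = j^{d/2} J_q(X_1 + \dots + X_j)$ is finite for $q = 4d^2$.

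\section{{\bf Proof of Theorems \ref{T1}--\ref{T2} and Corollary \ref{C4}}}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{epi}, $M(Z_n) \leq 2\mu\varphi(0)$, and hence $\Delta_n \leq 2\mu\varphi(0)$.
This settles \eqref{free3} for $\ell \geq \frac16$ and \eqref{free4} for $L_4 \geq \frac14$.

Put $q = 4d^2$. If $\ell < \frac16$, then \eqref{mom} and H\"older's inequality give
$$
d = \sum_{k=1}^n \E\,|\xi_k|^2 \leq 2n^{1/3}\ell^{2/3},
$$
so that $\sqrt{q/n} \leq 6\ell < 1$. By Proposition \ref{PJ}, Condition (A) holds with
$w_k = 1/n$, $N = n$ and $K = 2\mu$. In \eqref{gen} we then have $\ep \leq 7\ell$.
Since $x e^{-c/x^2}$ is increasing in $x>0$, the bound \eqref{free3} follows.

Similarly, $L_4 \geq \sum_k (\E\,|\xi_k|^2)^2 \geq d^2/n$. So, if $L_4 < \frac14$, then
$\sqrt{q/n} \leq 2\sqrt{L_4} < 1$, and \eqref{gen4} applies with $\ep \leq 3\sqrt{L_4}$.
\end{proof}

\begin{proof}[Proof of \eqref{main3} and \eqref{main4}]
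Using $\mu \geq 1$ and $xe^{-c/x^2} \leq Cx^2$, we obtain from Theorem \ref{T2} that
$$
\Delta_n \leq C\varphi(0)\,\mu L_3 \qquad {\rm and} \qquad
\Delta_n \leq C\varphi(0)\,\mu^2 L_4,
$$
respectively. The inequality $|x|^s \leq d^{s/2-1} \sum_i |x_i|^s$ gives
$L_3 \leq d^{3/2}\beta_3/\sqrt{n}$ and $L_4 \leq d^2\beta_4/n$. Finally, by \eqref{stirling},
$$
\varphi(0)\,\mu \leq C d^{-1/2} e^{d/2} M, \qquad
\varphi(0)\,\mu^2 \leq C d^{-1} (2\pi e^2)^{d/2} M^2. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
Put $q = \frac{r}{r-1} \geq d^2 + 1$. By Proposition \ref{PJ}, Condition (A) holds with
$w_k = 1/n$, $N = n$ and $K = (2\pi e)^{d/2} \max_k M_r(X_k)$. Since $K \geq 1$, the right-hand
side of \eqref{gen} is at most $2C\varphi(0) K\ep$.
\end{proof}

\section{{\bf Optimality of the Bounds}}

\noindent
Both of our examples are obtained by adding rare jumps to a uniform distribution on an ellipsoid.
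Let $U$ be uniform on the centered ball of radius $\sqrt{d+2}$, let $Y$ be a bounded symmetric
random vector, and let $\eta$ be a Bernoulli variable with $\P\{\eta = 1\} = \kappa/n$, all three
being independent. Here $\kappa > 0$ is fixed, $n > \kappa$, and $\Sigma$ is a positive definite
matrix with $\Sigma^2 + \kappa\,\Cov(Y) = I_d$. Take for the $X_k$ independent copies of
$$
X = \Sigma U + \sqrt{n}\,\eta Y.
$$
Then $X$ is symmetric, $\Cov(X) = I_d$ and $M \leq M_*/\det\Sigma$. For $s = 3,4$, Minkowski's
inequality shows that, as $n \to \infty$,
$$
L_s \to \kappa\,\E\,|Y|^s, \qquad
n^{1-s/2}\beta_s \to \kappa \sup_{|\theta|=1} \E\,|\ip{\theta}{Y}|^s.
$$
The characteristic functions of $Z_n$ converge to the integrable function
$$
g_*(t) = \exp\Big\{-\frac12\,|\Sigma t|^2 - \kappa\,\E\,\big(1 - \cos\ip{t}{Y}\big)\Big\}
= g(t)\,e^{\kappa\,\E\,\Phi(\ip{t}{Y})},
$$
where $\Phi(z) = \cos z - 1 + \frac12\,z^2 \geq 0$. So $g_* \geq g$, and the limit law has a
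continuous density $p_*$. For any ball $B$, we have
$|\P\{Z_n \in B\} - \int_B \varphi| \leq \Delta_n {\rm vol}(B)$. Letting $n \to \infty$ and then
shrinking $B$ to the origin, we get
\begin{equation}\label{low}
\liminf_{n \to \infty} \Delta_n \geq p_*(0) - \varphi(0) =
\frac{1}{(2\pi)^d} \int_{\R^d} (g_* - g)\,dt.
\end{equation}

\medskip
{\bf Example 1.} Let $Y$ be uniform on the unit sphere and $\kappa \leq \frac12$. Then
$\det\Sigma = (1 - \kappa/d)^{d/2} \geq \sqrt{1-\kappa}$, so $M \leq \sqrt{2}\,M_*$, and
$L_s \to \kappa$. Since $g_* - g \geq \kappa g\,\E\,\Phi(\ip{t}{Y})$, the bound \eqref{low} gives
\begin{equation}\label{ex1}
\liminf_{n \to \infty} \Delta_n \geq \kappa\,\Big(e^{-1/2} - \frac12\Big)\,\varphi(0)
> \frac{\kappa}{10}\,\varphi(0).
\end{equation}

\medskip
{\bf Example 2.} This is a smoothed lattice law, of the kind considered in \cite{B-M}.
Given $\mu \geq 2$ and $0 < \ep \leq 1$, let $Y = \pm(\ep,0,\dots,0)$ with equal probabilities,
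$\kappa = (1 - \mu^{-2})/\ep^2$, and $\Sigma = {\rm diag}(1/\mu,1,\dots,1)$. Then $M \leq \mu M_*$
and $L_s \to (1 - \mu^{-2})\,\ep^{s-2}$. The right-hand side of \eqref{low} equals
$$
\frac{\varphi(0)}{\sqrt{2\pi}} \int_{-\infty}^\infty e^{-z^2/(2\mu^2)}
\Big(e^{-\kappa(1 - \cos \ep z)} - e^{-(1 - \mu^{-2})z^2/2}\Big)\,dz,
$$
and the integrand is non-negative. If $|z - 2\pi j/\ep| \leq 1$ for an integer $j \geq 1$, then
$5 \leq z \leq 8j/\ep$, and the expression in brackets is at least $e^{-1/2} - e^{-9} > \frac12$.
These intervals are disjoint. So, with $x = \mu\ep$, the integral is at least
$$
\sum_{j=1}^\infty e^{-32j^2/x^2} \geq \int_0^\infty e^{-32(1+z)^2/x^2}\,dz
\geq e^{-64/x^2} \int_0^\infty e^{-64z^2/x^2}\,dz.
$$
Therefore,
\begin{equation}\label{ex2}
\liminf_{n \to \infty} \Delta_n \geq c\,\varphi(0)\,\mu\ep\,e^{-64/(\mu\ep)^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
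Example 1 with $\kappa = \frac12\,\ep^{s-2}$ and Example 2 both satisfy the required constraints
for large $n$. Choose the one for which the lower bound, \eqref{ex1} or \eqref{ex2}, is larger.
\end{proof}

\begin{proof}[Proof of the optimality in Theorem \ref{T1}]
Take Example 2 with $\ep = 1/\mu$. For large $n$, we have $\Delta_n \geq c\varphi(0)$, while
$$
M \leq \mu M_*, \qquad \frac{\beta_3}{\sqrt{n}} \leq L_3 \leq \frac{1}{\mu}, \qquad
\frac{\beta_4}{n} \leq L_4 \leq \frac{1}{\mu^2}.
$$
Letting $\mu \to \infty$ with $d$ fixed shows that the powers of $M$ cannot be lowered.

Next take Example 1 with $\kappa = \frac12$. For unit vectors $\theta$, we have
$\E \ip{\theta}{Y}^4 = \frac{3}{d(d+2)}$, and hence $\E\,|\ip{\theta}{Y}|^3 \leq 3d^{-3/2}$.
So, for large $n$,
$$
M \leq \sqrt{2}\,M_*, \qquad \frac{\beta_3}{\sqrt{n}} \leq 2d^{-3/2}, \qquad
\frac{\beta_4}{n} \leq 2d^{-2}.
$$
By \eqref{stirling}, the right-hand sides of \eqref{main3} and \eqref{main4} are then at most
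$C\varphi(0)$, whereas $\Delta_n \geq \varphi(0)/20$ by \eqref{ex1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba1} K. Ball. Cube slicing in $\R^n$. Proc. Amer. Math. Soc. 97 (1986), 465--473.

\bibitem{Ba2} K. Ball. Logarithmically concave functions and sections of convex sets in $\R^n$.
Studia Math. 88 (1988), 69--84.

\bibitem{Be} W. Beckner. Inequalities in Fourier analysis. Ann. of Math. 102 (1975), 159--182.

\bibitem{B-C} S. G. Bobkov, G. P. Chistyakov. Bounds for the maximum of the density of the sum of
independent random variables. J. Math. Sci. 199 (2014), 100--106.

\bibitem{B-G1} S. G. Bobkov, F. G\"otze. Berry-Esseen bounds in the local limit theorems.
Lith. Math. J. (2025), doi:10.1007/s10986-025-09659-1; arXiv:2407.20744.

\bibitem{B-G2} S. G. Bobkov, F. G\"otze. Central limit theorem for R\'enyi divergence of infinite
order. arXiv:2402.02259.

\bibitem{B-M} S. G. Bobkov, A. Marsiglietti. Local limit theorems for smoothed Bernoulli and other
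convolutions. arXiv:1901.02984.

\bibitem{B-R-T} S. Brazitikos, M. Rapaport, T. Tkocz. Hermite-Fisher bounds and stability for
min-entropy power inequalities. arXiv:2609.22065.

\bibitem{Br} P. Brzezinski. Volume estimates for sections of certain convex bodies.
Math. Nachr. 286 (2013), 1726--1743.

\bibitem{E-G} L. C. Evans, R. F. Gariepy. Measure theory and fine properties of functions.
CRC Press, 1992.

\bibitem{G} B. V. Gnedenko. A local limit theorem for densities. Dokl. Akad. Nauk SSSR 95 (1954), 5--7.

\bibitem{H} G. Hal\'asz. Estimates for the concentration function of combinatorial number theory and
probability. Period. Math. Hungar. 8 (1977), 197--211.

\bibitem{L} Z. Ling. The multivariate Berry-Esseen theorem with an absolute constant. arXiv:2611.02195.

\bibitem{M-M-X} M. Madiman, J. Melbourne, P. Xu. Rogozin's convolution inequality for locally compact
groups. arXiv:1705.00642.

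\bibitem{P} V. V. Petrov. Sums of independent random variables. Springer, 1975.

\bibitem{R} B. A. Rogozin. An estimate for the maximum of the convolution of bounded densities.
Theory Probab. Appl. 32 (1987), 48--56.

\bibitem{Sh} T. L. Shervashidze. On a uniform bound for the rate of convergence in the multidimensional
local limit theorem for densities. Teor. Veroyatnost. i Primenen. 16 (1971), 765--767.

\bibitem{St} V. A. Statulevi\v{c}ius. Limit theorems for densities and asymptotic expansions for
distributions of sums of independent random variables. Theory Probab. Appl. 10 (1965), 582--595.

\end{thebibliography}

\end{document}
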